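\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Non-extremal multicenter solutions in Eddington-inspired Born-Infeld gravity\\ with a Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the wormhole branch of Eddington-inspired Born-Infeld gravity, coupled to Maxwell electrodynamics, has static and asymptotically flat solutions with any number of black holes. The holes are widely separated, have nonzero temperature, and stay in equilibrium without struts. The same holds in General Relativity coupled to Born-Infeld electrodynamics, and to a broad class of other nonlinear electrodynamics. Static black hole uniqueness therefore fails in all these theories.
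\end{abstract}

\maketitle

\section{Introduction}

Charged black holes can remain at rest when their electric repulsion cancels their gravitational attraction. In General Relativity (GR) with a Maxwell field this happens in the Majumdar-Papapetrou (MP) solution \cite{MP}, whose centers are extremal black holes \cite{HH}. By the uniqueness theorems \cite{Uniq} it happens in no other way. A regular, static, asymptotically flat electrovacuum spacetime with several horizons belongs to the MP family, and in particular all its horizons are degenerate.

Much less is known beyond Einstein-Maxwell theory. Olmo, Orazi and Rubiera-Garcia \cite{OOR} carried the MP solution over to Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF}, using the mapping between Ricci-based gravities and GR \cite{Map}. Their solution requires a Born-Infeld-type matter sector, which is the image of Maxwell's under the mapping. They asked whether multicenter solutions exist in EiBI gravity coupled to Maxwell electrodynamics itself, whose single-center solutions contain wormholes \cite{Geon}, and the question was raised again in \cite{Review}. In the Einstein frame it concerns GR coupled to Born-Infeld (BI) electrodynamics. The multicenter solutions obtained since then in nonlinear electrodynamics belong to the conformal ModMax theory \cite{BH}, where the regular ones are isometric to MP and the non-extremal ones have struts. Hu and Pang \cite{HP} derived the conditions under which four-derivative corrections preserve the no-force property of extremal holes, and the BI correction violates them.

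Non-extremal holes have been balanced by other means. Numerical binaries exist with scalar hair of partly negative energy \cite{HR} and with a positive cosmological constant \cite{DGSW}. In the latter setting existence has recently been proved, by gluing, by LeFloch and Rozoy \cite{LR} and by McCormick \cite{McC}.

The aim of this paper is to answer the question of \cite{OOR} in the affirmative. The starting point is the known fact that BI-type corrections lower the extremal mass below the charge \cite{KMP}. A hole with $M=Q$ then has a non-degenerate horizon, yet two such holes exert no force on each other at leading order. We shall show that i) every non-degenerate Newtonian equilibrium of black holes, once its size is large enough, gives rise to an exact static solution of the full field equations, and ii) for negative EiBI parameter such equilibria exist with any number of centers, with unequal charges, and also without axial symmetry. To our knowledge these are the first regular multicenter solutions of Einstein-BI theory, and the first asymptotically flat ones with non-degenerate horizons in any nonlinear electrodynamics.

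The solutions are limits of a convergent iteration, and are not given in closed form. The scheme is the usual one of gluing constructions. Its closest precedents are \cite{LR,McC}, which also use Riemannian charts at the horizons, remove the translations of the holes by Lagrange multipliers, and identify these with forces; \cite{McC} also uses the same type of gauge. The new ingredients are a positivity identity for static perturbations in nonlinear electrodynamics, and the control of the total force and torque, which is needed because there is no background field to hold the configuration in place.

Section \ref{sec:II} describes the single black holes and the Newtonian equilibria. Section \ref{sec:III} gives the mapping to EiBI gravity. In Sec.~\ref{sec:IV} we state and prove the existence theorem, and in Sec.~\ref{sec:V} we discuss what remains open. We set $G=c=1$.

\section{Charged black holes and Newtonian equilibria}\label{sec:II}

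\subsection{Black holes with $M=Q$}

Consider the Einstein-frame Lagrangian $(R(q)-4\cL(X))/16\pi$, where $X=\frac14F_{\mu\nu}F^{\mu\nu}$, $dF=0$, and $\cL$ is smooth with $\cL(0)=0$ and $\cL_X(0)=1$. The field equations are
\be\label{eq:field}
E_{\mu\nu}\equiv G_{\mu\nu}-2\cL_XF_{\mu\alpha}F_\nu{}^\alpha+2\cL\, q_{\mu\nu}=0\ ,\qquad
J^\nu\equiv-4\nabla_\mu(\cL_XF^{\mu\nu})=0\ .
\ee
We look for static magnetic solutions, in which $q=-V^2dt^2+\gamma$ and $F$ is a two-form on space. Since $F\wedge F=0$ for such fields, our results also cover Lagrangians with an even dependence on this second invariant. The main example is BI theory,
\be\label{eq:BI}
\cL=\beta^2(s-1)=\frac{2X}{1+s}\ ,\qquad s=\sqrt{1+2X/\beta^2}\ ,\qquad \cL_X=\frac1s\ .
\ee

The spherical black hole of charge $Q$ and horizon radius $r_h$ is
\be\label{eq:BH}
q=-fdt^2+\frac{dr^2}{f}+r^2d\Omega^2\ ,\qquad F=Q\sin\theta\,d\theta\wedge d\varphi\ ,\qquad (rf)'=1-2r^2\cL\ ,\qquad f(r_h)=0\ ,
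\ee
with $X=Q^2/2r^4$. Its mass and surface gravity obey
\be\label{eq:Mk}
M=\frac{r_h}2+\int_{r_h}^\infty\cL\,r^2dr\ ,\qquad 2\kappa=f'(r_h)\ ,\qquad
2r_h^2\frac{\partial\kappa}{\partial r_h}=r_h^2\,(8X\cL_X-2\cL)\big|_{r_h}-1\ ,
\ee
where the derivative is taken at fixed $Q$. We call the hole \emph{admissible} if
\begin{itemize}
\item[(i)] $Q\ne0$, $\kappa>0$, and $f>0$ for $r>r_h$;
\item[(ii)] $\cL_X>0$ and $\sigma\equiv1+2X\cL_{XX}/\cL_X>0$ for $0\le X\le X(r_h)$;
\item[(iii)] $\partial\kappa/\partial r_h\neq0$.
\end{itemize}
These conditions are open. They imply $M>0$ and $f<1$. Since $\partial M/\partial r_h=\kappa r_h>0$, we may label the hole by $(M,Q)$.

\begin{lemma}\label{lem:MQ}
In BI theory there is an admissible black hole with $M=Q$ for every $Q>0$, except for one value $Q_*$. If $\cL$ is any Lagrangian with $\cL_{XX}(0)<0$, there is one for every sufficiently large $Q$.
\end{lemma}
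\pf For (\ref{eq:BI}) we have $\sigma=s^{-2}$, so (ii) holds. Put $\chi=Q/\beta r_h^2$. Then
\be
M=\frac{r_h}{2}+\frac{Q^2}{2r_h}I(\chi)\ ,\qquad I(\chi)=\int_0^1\frac{2\,dx}{1+\sqrt{1+\chi^2x^4}}\ ,
\ee
and $I$ decreases from $1$ to $0$. The equation $M=Q$ is solved by $r_h/Q=\varrho(\chi)\equiv1+\sqrt{1-I(\chi)}$, which increases from $1$ to $2$. Hence $\beta Q=1/\chi\varrho^2$ takes each positive value exactly once. For $r\ge r_h>Q$ we have $(rf)'>1-Q^2/r^2>0$, which gives (i). The last expression in (\ref{eq:Mk}) equals $\varrho^{-2}[4/s-2/(1+s)]-1$, with $s=\sqrt{1+\chi^2}$. It decreases strictly from $2$ to $-1$, so (iii) fails exactly once.

Now let $\cL_{XX}(0)<0$ and let $Q$ be large. On $r\ge Q$ we have $X\le1/2Q^2$, so (ii) holds, $0<\cL<X$, and $\cL=X[1+O(Q^{-2})]$. Thus $M<Q$ at $r_h=Q$ and $M>Q$ at $r_h=2Q$. A root of $M=Q$ in between satisfies (i) as before, and $r_h/Q\to1$ as $Q\to\infty$. The last expression in (\ref{eq:Mk}) therefore tends to $2$.\epf

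\subsection{Equilibrium of point particles}

Particles with masses $M_i$ and charges $Q_i$ at distinct points $\bp_1,\dots,\bp_N$ feel the forces
\be\label{eq:force}
\mathbf f_i=\sum_{j\ne i}(M_iM_j-Q_iQ_j)\,\frac{\bp_j-\bp_i}{|\bp_j-\bp_i|^3}\ .
\ee
Take an equilibrium, $\mathbf f_i=0$. Let $\cG\subset O(3)$ be a group of symmetries of the data $(\bp_i,M_i,Q_i)$, possibly trivial. Let $\cV$ be the space of $\cG$-equivariant systems of vectors $(\mathbf v_1,\dots,\mathbf v_N)$ with $\sum\mathbf v_i=0$ and $\sum\bp_i\times\mathbf v_i=0$, and let $\Pi$ be the orthogonal projection onto $\cV$. We call the equilibrium \emph{non-degenerate} if some of the data can be varied, respecting $\cG$, so that the differential of $\Pi\mathbf f$ maps onto $\cV$.

Any configuration with $M_i=Q_i>0$ is an equilibrium. Varying only the masses, $M_i=Q_i(1+e_i)$, gives
\be
\delta\mathbf f_i=\sum_{j\neq i}Q_iQ_j(e_i+e_j)\frac{\bp_j-\bp_i}{|\bp_j-\bp_i|^3}\ \in\cV\ .
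\ee
These variations prove non-degeneracy in the following cases.
\begin{itemize}
\item[(a)] \emph{Two centers, or three centers at the vertices of any triangle, with any charges.} Take $\cG$ trivial. For two centers $\dim\cV=1$ and $\delta\mathbf f\neq0$ if $e_1+e_2\neq0$. For a triangle $\dim\cV=3$, and $\delta\mathbf f=0$ forces $e_i+e_j=0$ for all pairs, that is, $e=0$.
\item[(b)] \emph{Any number of centers at arbitrary points of a line, with generic charges.} Take $\cG=O(2)$, so that $\dim\cV=N-1$. The determinant of $\partial(\mathbf f_i/Q_i)/\partial e_j$, with $i,j\ge2$, is a polynomial in the charges. It is not the zero polynomial, because at $Q_2=\dots=Q_N=0$ the matrix is diagonal and invertible. Generic means that this polynomial does not vanish.
\item[(c)] \emph{Equal centers at the vertices of any regular polygon or Platonic solid.} With $\cG$ the full symmetry group, $\cV$ is spanned by $(\bp_1,\dots,\bp_N)$. For $e_i=e$ we get $\sum\bp_i\cdot\delta\mathbf f_i=-2eQ^2\sum_{i<j}|\bp_i-\bp_j|^{-1}\neq0$.
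\end{itemize}

\section{EiBI gravity and the mapping for Maxwell fields}\label{sec:III}

The action of EiBI gravity coupled to a Maxwell field $\mathcal F$, with no cosmological constant, is
\be
\frac1{8\pi\epsilon}\int d^4x\left(\sqrt{|g_{\mu\nu}+\epsilon\mathcal R_{(\mu\nu)}(\Gamma)|}-\sqrt{-g}\right)-\frac1{16\pi}\int d^4x\sqrt{-g}\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\ .
\ee
Its equations \cite{BF} say that $\Gamma$ is the Levi-Civita connection of a metric $q$, and that
\be\label{eq:EiBI}
q_{\mu\nu}=g_{\mu\nu}+\epsilon R_{\mu\nu}(q)\ ,\qquad \sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-8\pi\epsilon\,T^{\mu\nu})\ ,\qquad d\mathcal F=d{\star_g}\mathcal F=0\ ,
\ee
where $T^{\mu\nu}$ is the Maxwell stress tensor. The wormholes of \cite{Geon} occur for $\epsilon<0$. We need the following case of the correspondence of \cite{Map}, which is quickly verified.

\begin{lemma}\label{lem:map}
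Let $\epsilon<0$, and let $(q,F)$ be a static magnetic solution of (\ref{eq:field}) and (\ref{eq:BI}) with $\beta^2=1/4|\epsilon|$. For any constant angle $\alpha$, the fields
\be\label{eq:map}
g_{\mu\nu}=\frac{s+1}{2s}\,q_{\mu\nu}+\frac{2|\epsilon|}{s}F_{\mu\rho}F_{\nu\lambda}q^{\rho\lambda}\ ,\qquad \mathcal F=\cos\alpha\,F+\sin\alpha\,{\star_g}F
\ee
solve (\ref{eq:EiBI}).
\end{lemma}
\pf Split the tangent space into the plane spanned by $\partial_t$ and the magnetic field, and the transverse plane. Write $B^2=2X$, so that $4|\epsilon|B^2=s^2-1$. Relative to $q$, the metric $g$ has eigenvalues $g_\parallel=(s+1)/2s$ and $g_\perp=(s+1)/2$ on these planes. By (\ref{eq:field}) the Ricci tensor has eigenvalues $2\cL-4X\cL_X=-(s-1)/2|\epsilon|s$ and $2\cL=(s-1)/2|\epsilon|$. This gives the first equation in (\ref{eq:EiBI}).

The magnetic field measured with $g$ is $B_g=B/g_\perp$, so $|\epsilon|B_g^2=(s-1)/(s+1)$. The second equation reads $1/g_\perp=1-|\epsilon|B_g^2$ and $1/g_\parallel=1+|\epsilon|B_g^2$, and both relations hold. Finally, ${\star_g}F=(g_\parallel/g_\perp){\star_q}F=\cL_X{\star_q}F$ is closed, and $T^{\mu\nu}$ does not depend on $\alpha$.\epf

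The eigenvalues $g_\parallel$ and $g_\perp$ are positive for every finite field strength, and $g-q$ is smooth and at least quadratic in $F$. The map therefore preserves regularity, Killing horizons, surface gravities and asymptotic flatness.

\section{Multicenter solutions}\label{sec:IV}

\subsection{The existence theorem}

Fix once and for all a number $\delta\in(1/2,1)$.

\begin{theorem}\label{thm}
Consider a non-degenerate Newtonian equilibrium in which each $(M_i,Q_i)$ is the mass and charge of an admissible black hole. For every sufficiently large $L$, the varied data can be shifted by $O(L^{-\delta})$ so that the following holds. Equations (\ref{eq:field}) have a smooth, static, asymptotically flat solution on $\mathbb R^3$ minus $N$ balls centered at $L\bp_i$, with $V>0$ away from the boundary. The $i$-th boundary sphere is a regular bifurcate Killing horizon with charge $Q_i$ and surface gravity $\kappa(M_i,Q_i)>0$. Near it the solution converges to the black hole (\ref{eq:BH}) as $L\to\infty$.
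\end{theorem}

Lemmas \ref{lem:MQ} and \ref{lem:map} then give our main result.

\begin{corollary}\label{cor}
Take any of the configurations (a), (b), (c), with charges $Q_i\ne Q_*$, and any sufficiently large $L$. EiBI gravity with $\epsilon<0$, coupled to Maxwell electrodynamics, has static and asymptotically flat solutions that are smooth on and outside $N$ non-degenerate horizons. The horizons are centered at $L\bp_i$, carry the charges $Q_i$, and have mass parameters $M_i=Q_i+O(L^{-\delta})$. The charges may be magnetic, electric, or dyonic with a common angle. Magnetic solutions of the same kind exist in GR coupled to BI electrodynamics and, for large charges, in GR coupled to any $\cL$ with $\cL_{XX}(0)<0$.
\end{corollary}

The last class includes the Euler-Heisenberg Lagrangian. The proof of the theorem occupies Secs.~\ref{sec:ell} to \ref{sec:bal}.

\subsection{Elliptic form of the equations}\label{sec:ell}

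The static equations are unchanged if we replace $-dt^2$ by $d\tau^2$, which we do from now on. All tensors will be \emph{static}, that is, invariant under $\tau\to\pm\tau+\text{const}$. Near a horizon we use $\sqrt{r-r_h}$ and $\kappa\tau$ as polar coordinates. In this \emph{horizon chart} the fields (\ref{eq:BH}) are smooth on an open subset of $\mathbb R^2\times S^2$, and regularity of a tensor at the horizon means regularity in this chart. Each horizon has its own chart, so the surface gravities need not agree. Integrals are taken over space with the measure $d\mu=V\,d\mathrm{vol}_\gamma$. Since $V$ vanishes on the horizons, they contribute no boundary terms.

Write $\Phi=(q,F)$ and $\cE(\Phi)=(E,J)$. A perturbation is a pair $u=(h,a)$, with $\Phi+u=(q+h,F+da)$. A gauge parameter is a pair $\zeta=(\xi,\psi)$ of a vector field and a function, and it generates the perturbation
\be
\cD\zeta=(\pounds_\xi q,\ i_\xi F+d\psi)\ .
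\ee
The formal adjoint $\cD^*$ is defined by
\be\label{eq:green}
\langle\cE,\cD\zeta\rangle-\langle\cD^*\cE,\zeta\rangle=\nabla_\mu\left(2E^{\mu\nu}\xi_\nu+J^\mu\psi\right)\ .
\ee
Since $-\cE$ is the gradient of the invariant functional $\int(R-4\cL)d\mu$, every $\Phi$ satisfies the Bianchi identity
\be\label{eq:bianchi}
\cD_\Phi^*\,\cE(\Phi)=0\ .
\ee
The linearization $\cE'$ is formally self-adjoint up to algebraic terms proportional to $\cE(\Phi)$. At a solution, $\cE'\cD=0$ and $\cD^*\cE'=0$. We shall work with the operators
\be
P=\cE'+\cD\cD^*\ ,\qquad S=\cD^*\cD\ .
\ee

Both are elliptic. Indeed, the symbol of $\cD$ at a covector $k\neq0$ is injective, which settles $S$. The symbol of $\cE'$ is symmetric and block diagonal in $(h,a)$. Its metric block is that of the linearized Einstein tensor, whose kernel consists of the tensors $k_{(\mu}\xi_{\nu)}$. Its electromagnetic block is the quadratic form $4\cL_X|k\wedge a|^2+4\cL_{XX}F(k,a)^2$. As $F(k,a)^2\le2X|k\wedge a|^2$, condition (ii) shows that this form vanishes only for $a\propto k$. The kernel of the symbol of $\cE'$ is thus the range of the symbol of $\cD$, and so the symbol of $P$ is invertible.

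Far from a single hole we use Cartesian coordinates $x$ with $|x|=r-M$. With $\bar q=d\tau^2+dx^2$,
\be\label{eq:asym}
q=\bar q+\frac{2M}{|x|}(dx^2-d\tau^2)+O(|x|^{-2})\ ,
\ee
and $F$ is the flat monopole field. For holes centered at points $x_i$, fix a large radius $R_0$. Let $w=\min_i|x-x_i|$ where this exceeds $R_0$, and $w=R_0$ elsewhere. Let $C^m_\nu$ be the weighted H\"older space whose norm $\|u\|_{m,\nu}$ is the supremum over $x$ of $w(x)^\nu$ times the $C^{m,1/2}$ norm of $u$ on the ball of radius $w(x)/4$ about $x$, rescaled to unit size. We use Cartesian components for $w\geq2R_0$ and fixed charts, including the horizon charts, for $w\le2R_0$. Estimates written as $O(w^{-\nu})$ include the corresponding derivatives. We fix a smooth cutoff $\vartheta$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

Let $T$ stand for $P$ or $S$, and let $\bar T$ be the same operator at $(\bar q,0)$. It is a homogeneous elliptic operator with constant coefficients on $\mathbb R^3$. On the backgrounds we use,
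\be\label{eq:Tbar}
T-\bar T=O(w^{-1})\,\partial^2+O(w^{-2})\,\partial+O(w^{-3})\ .
\ee
We rely on three standard facts.
\begin{itemize}
\item[(F1)] The interior Schauder estimates for elliptic systems \cite{DN} give $\|u\|_{m+2,\nu}\le C(\|Tu\|_{m,\nu+2}+\sup w^\nu|u|)$.
\item[(F2)] $\bar T$ has a fundamental solution $\mathsf G$, homogeneous of degree $-1$. Entire solutions of $\bar Tu=0$ with sublinear growth are constant. Convolution with $\mathsf G$ takes sources bounded by $w^{-2-\delta}$ to functions bounded by $Cw^{-\delta}$. Here $C$ does not depend on the $x_i$, because $w^{-2-\delta}\le C\sum_i(1+|x-x_i|)^{-2-\delta}$.
\item[(F3)] A formally self-adjoint elliptic operator obeying (\ref{eq:Tbar}) is Fredholm of index zero from $C^{m+2}_\delta$ to $C^m_{\delta+2}$ when $0<\delta<1$ \cite{LM}. Only local parametrices enter on the compact part of the manifold. Near a horizon one takes a four-dimensional parametrix and averages it over $O(2)$. Algebraic terms of size $O(w^{-3})$ are compact perturbations and do not change the index.
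\end{itemize}

\subsection{Static perturbations of individual centers}\label{sec:pert}

In this subsection the background is one admissible black hole. It is invariant under $O(3)$, provided that reflections act on $F$, $a$ and $\psi$ with an extra sign. Perturbations therefore decompose by angular momentum $\ell$ and parity.

\begin{lemma}\label{lem:rigid}
Let $u=O(r^{-\delta})$ be a smooth static solution of $\cE'u=0$ with definite $\ell$ and parity. Then $u=\cD\zeta$ for a smooth static $\zeta$.
\end{lemma}
\pf Let $Y$ be a spherical harmonic, $\Lambda=\ell(\ell+1)$, and let $\star$ be the Hodge operator of the unit sphere. The polar perturbations are
\be
h=\Big(-H_0f\,d\tau^2+H_2\frac{dr^2}f+Kr^2d\Omega^2\Big)Y+2h_1\,dr\,dY+r^2h_2\,(\hat\nabla\hat\nabla Y)^{\rm tf}\ ,\qquad a=-Q\phi\,{\star}dY\ .
\ee
Smoothness at the horizon means that the radial functions are smooth on $[r_h,\infty)$ and that $H_0+H_2=0$ at $r_h$. A gauge vector $\xi=\xi^rY\partial_r+\eta\hat\nabla Y$ is smooth if $\xi^r$ and $\eta$ are smooth and $\xi^r(r_h)=0$. It produces the shifts
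\be\label{eq:gauge}
\Delta h_2=2\eta\ ,\quad \Delta h_1=\frac{\xi^r}f+r^2\eta'\ ,\quad \Delta(H_2-H_0)=2(\xi^r)'\ ,\quad \Delta K=\frac{2\xi^r}r-\Lambda\eta\ ,\quad \Delta\phi=-\eta\ .
\ee

For $\ell\ge2$ we set $h_2=h_1=0$ algebraically \cite{RW}, which preserves the decay. The trace-free angular Einstein equation then gives $H_0=H_2$. For $\ell\le1$ there is no $h_2$, and we impose $H_0=H_2$ by integrating for $\xi^r$ from $r_h$. For $\ell=1$ we then integrate for $\eta$ to set $h_1=0$. In all cases $H_0=H_2\equiv H$ and $H(r_h)=0$. Define
\be
p=\frac{4Q^2\cL_X}{r^2}>0\ ,\qquad b=\Lambda\phi-K\ ,
\ee
so that $p'=-2\sigma p/r$ and $\delta X=2XbY$. The linearizations of $J^A$, $E^r{}_A$, $E^r{}_r$ and $E^\tau{}_\tau-E^r{}_r$, where $A$ is an angular index, are respectively
\begin{align}
(r^2fp\,\phi')'&=\sigma p\,b\ ,\label{eq:p1}\\
(fH)'-fK'&=-fp\,\phi'\ ,\label{eq:p2}\\
(\Lambda-2f-2rf')H-2rfH'+(r^2f'+2rf)K'-(\Lambda-2)K&=-p\,b\ ,\label{eq:p3}\\
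f(r^2K')'-\Lambda H&=0\ .\label{eq:p4}
\end{align}
The left sides of (\ref{eq:p2}) and (\ref{eq:p3}) are the Codazzi and Gauss equations of the surfaces $r=\text{const}$. The time-dependent version of this system was derived by Moreno and Sarbach \cite{MS}. Equations (\ref{eq:p1}) and (\ref{eq:p2}) are absent for $\ell=0$.

\emph{Polar modes with $\ell=0$.} Here $\xi^r=O(r^{1-\delta})$, so $K$ still decays and (\ref{eq:p4}) gives $K=c/r$. At $r_h$, Eq.~(\ref{eq:p3}) becomes $c\,(2-p-rf')=0$. By (\ref{eq:Mk}) the bracket equals $-2r_h^2\,\partial\kappa/\partial r_h$, so $c=0$ by (iii). Equation (\ref{eq:p3}) now reads $(rfH)'=0$, and hence $H=0$.

\emph{Polar modes with $\ell\ge1$.} The function $\Theta=\Lambda-2f$ is positive. Eliminating $H'$ between (\ref{eq:p2}) and (\ref{eq:p3}) gives
\be\label{eq:p5}
\Theta H+r^2f'K'=(\Lambda-2)K-p\,b-2rfp\,\phi'\ .
\ee
Introduce the variables
\be
v=r^2f\phi'\ ,\qquad y=p\Big(b+\frac{2v}r\Big)\ ,\qquad z=\frac{r^2fK'}{\Theta}\ .
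\ee
Equation (\ref{eq:p1}) gives $v'$ and $y'$. Equation (\ref{eq:p4}) gives $z'=\Lambda\Theta^{-2}(\Theta H+r^2f'K')$, where we can insert (\ref{eq:p5}). The result is
\be\label{eq:sys}
v'=\frac\sigma p\,y\ ,\qquad y'=\frac{p\,\Theta}{r^2f}(v-z)\ ,\qquad z'=\frac\Lambda{\Theta^2}\big[(\Lambda-2)K-y\big]\ ,\qquad K'=\frac{\Theta}{r^2f}\,z\ .
\ee
It follows that the quantity $\cJ=(v-z)y+(\Lambda-2)zK$ obeys
\be\label{eq:J}
\cJ'=\frac\sigma p\,y^2+\frac\Lambda{\Theta^2}\big[(\Lambda-2)K-y\big]^2+\frac\Theta{r^2f}\big[p\,(v-z)^2+(\Lambda-2)z^2\big]\ \ge0\ .
\ee
At the horizon $v=z=0$, so $\cJ(r_h)=0$.

For $\ell\ge2$ we have $K=O(r^{-\delta})$ and $\phi=O(r^{1-\delta})$. Hence $v=O(r^{2-\delta})$, $y=O(r^{-1-\delta})$, $z=O(r^{1-\delta})$, and $\cJ=O(r^{1-2\delta})\to0$. Every square in (\ref{eq:J}) must then vanish. This gives $v=y=z=K=0$, and so $\phi=H=0$.

For $\ell=1$ our gauge need not preserve the decay. However, $y$ is the value in this gauge of $p\,[b+2f(h_1+r^2\phi')/r]$, which is gauge invariant by (\ref{eq:gauge}). Evaluating it in the original gauge shows that $y\to0$. On the other hand $(y^2)'=2p\,\Theta\cJ/r^2f\ge0$. Therefore $y=0$, and (\ref{eq:sys}) gives $v=z=0$. Then $H=0$ and $K=2\phi$ is constant, which is the gauge mode $\xi^r=0$, $\eta=-\phi$.

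\emph{Axial modes.} For $\ell=0$ there is only $a=a_1(r)dr$, which is pure gauge. For $\ell\ge1$ we remove the angular parts of $h$ and $a$, leaving $h=2h_1\,dr\,{\star}dY$ and $a=a_1Ydr$. For $\ell=1$ the tensor $h$ has no angular part, and we remove $h_1$ instead by a quadrature. The equation $J=0$ says that the one-form $V\cL_X{\star_\gamma}F$ is closed. Its perturbation has the form $c(r){\star}dY$, so $c=0$. The magnetic field thus remains normal to the surfaces $r=\text{const}$. This makes $a_1$ proportional to $h_1$, and makes the normal-tangential stress vanish. The extrinsic curvature of these surfaces changes by $-\sqrt f\,h_1\hat\nabla_{(A}({\star}dY)_{B)}$, so the Codazzi equation gives $(\Lambda-2)h_1=0$. Hence $h_1=a_1=0$.\epf

\begin{lemma}\label{lem:ker}
On an admissible black hole, $S:C^{m+2}_\delta\to C^m_{\delta+2}$ is invertible. The kernel of $P$ in $C^{m+2}_\delta$ is spanned by three independent fields $\Psi_a=\cD Z_a=O(r^{-1-\delta})$, where $Z_a=(\partial/\partial x^a,0)+O(r^{-\delta})$ and $\cD^*\Psi_a=0$.
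\end{lemma}
\pf We use the following components of $h=\pounds_\xi q$:
\be\label{eq:lie}
h_{\tau\tau}=f'\xi^r\ ,\qquad h^r{}_r=2\sqrt f\,\partial_r\frac{\xi^r}{\sqrt f}\ ,\qquad h_{rA}=\frac{\partial_A\xi^r}f+r^2\Omega_{AB}\,\partial_r\xi^B\ .
\ee
If $S\zeta=0$ with $\zeta=O(r^{-\delta})$, integration by parts gives $\cD\zeta=0$, since the boundary term is $O(r^{1-2\delta})$. Then (\ref{eq:lie}) and the decay give $\xi=0$, and so $\psi=0$. By (F3), $S$ is invertible.

Since $S$ maps the cutoff translation $(\vartheta(|x|/R_0)\partial_a,0)$ to a field of size $O(r^{-3})$, there is a unique $Z_a$ of the stated form with $SZ_a=0$. Then $P\Psi_a=0$. The $\Psi_a$ are independent by the first formula in (\ref{eq:lie}), because $M\ne0$.

Conversely, let $Pu=0$. The kernel is finite dimensional and $O(3)$ invariant, so we may assume that $u$ has definite $\ell$ and parity. Applying $\cD^*$ gives $S\cD^*u=0$. Hence $\cD^*u=0$ and $\cE'u=0$, and Lemma \ref{lem:rigid} gives $u=\cD\zeta$ with $S\zeta=0$.

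Integrating (\ref{eq:lie}) yields $\xi^r=O(r^{1-\delta})$ and $\xi^A=\xi^A_\infty+O(r^{-\delta})$. The decay of the angular components of $h$ shows that $\xi_\infty$ is a rotation. Together with a suitable $\psi$ it is annihilated by $\cD$, so we subtract it. Now $\zeta=O(r^{1-\delta})$, and $\bar S\zeta=O(r^{-2-\delta})$ by (\ref{eq:Tbar}). By (F2), $\zeta$ equals a constant plus $O(r^{-\delta})$. As $S$ is injective on decaying fields, $\zeta$ is a combination of the $Z_a$ and of $(0,1)$, and $\cD(0,1)=0$.\epf

Multiplying the $\Psi_a$ by a suitable radial bump function, supported in the Cartesian region, we obtain compactly supported fields $\hat\Psi_a$ with
\be\label{eq:dual}
\int\langle\hat\Psi_a,\Psi_b\rangle\,d\mu=\delta_{ab}\ .
\ee

\subsection{Superposing the centers}\label{sec:sup}

We now let the data $(\bp_i,M_i,Q_i)$ range over $\cG$-symmetric values within $L^{-1/4}$ of the given equilibrium. All constants, and all limits $L\to\infty$, are uniform in these data. Put $x_i=L\bp_i$. Remove from $\mathbb R^3$ the balls $|x-x_i|<R_0$, and insert the corresponding regions of the black holes $\Phi_i=(q_i,F_i)$, down to their horizons. Define
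\be
q_0=\bar q+\sum_i\vartheta_i\,(q_i-\bar q)\ ,\qquad \vartheta_i=\prod_{j\ne i}\vartheta\big(|x-x_j|/R_0\big)\ .
\ee
Let $F_0=\sum F_i$, with one change. On the ball $|x-x_j|\le2R_0$ and for $i\neq j$, write $F_i=dA_{ij}$ in the radial gauge centered at $x_j$, where $A_{ij}=O(L^{-2})$, and replace $F_i$ by $d(\vartheta_iA_{ij})$. Then $F_0$ is closed, and $\Phi_0=(q_0,F_0)$ coincides with $\Phi_i$ near the $i$-th horizon.

Where $w\le2R_0$ we have $\cE(\Phi_0)=O(L^{-1})$. Elsewhere $\Phi_0$ is a plain sum of exact solutions, so only terms containing the fields of two different holes survive in $\cE(\Phi_0)$. One of these holes is at a distance of order $L$ or more. Hence $\cE(\Phi_0)=O(L^{-1}w^{-3})$, and in particular
\be\label{eq:err}
\|\cE(\Phi_0)\|_{2,\delta+2}\le C/L\ .
\ee

Let $P_0$, $S_0$ and $\cD_0$ be the operators at $\Phi_0$. Let $\hat\Psi_{ia}$ be the fields (\ref{eq:dual}) of the $i$-th hole of the given equilibrium, translated to $x_i$. For $\lambda=(\lambda_1,\dots,\lambda_N)\in\mathbb R^{3N}$ write $\lambda\hat\Psi=\sum\lambda_i^a\hat\Psi_{ia}$. Let $\pi(u)\in\mathbb R^{3N}$ collect the numbers $\int\langle u,\hat\Psi_{ia}\rangle d\mu$, computed with the metric of that same hole.

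\begin{lemma}\label{lem:inv}
For large $L$, the operator $S_0:C^2_\delta\to C^0_{\delta+2}$ and the operator
\be\label{eq:aug}
C^4_\delta\oplus\mathbb R^{3N}\to C^2_{\delta+2}\oplus\mathbb R^{3N}\ ,\qquad (u,\lambda)\mapsto\big(P_0u-\lambda\hat\Psi,\ \pi(u)\big)
\ee
are invertible, with inverses bounded independently of $L$.
\end{lemma}
\pf Let $T$ be $P_0$ or $S_0$, and let $\vartheta_R=\vartheta(w/R)$. On $\mathbb R^3$,
\be
\bar T(\vartheta_Ru)=\vartheta_RTu+\vartheta_R(\bar T-T)u+[\bar T,\vartheta_R]u\ .
\ee
By (\ref{eq:Tbar}) the second term is at most $CR^{-1}\|u\|_{m+2,\delta}\,w^{-2-\delta}$. We apply (F2), then (F1), and fix $R$ so large that this term is absorbed. This gives
\be\label{eq:apriori}
\|u\|_{m+2,\delta}\le C\big(\|Tu\|_{m,\delta+2}+\|u\|_{C^1(w\le2R)}\big)\ ,
\ee
with $C$ and $R$ independent of $L$.

Suppose that (\ref{eq:aug}) has no uniform lower bound. Then there is a sequence with $L\to\infty$ and $\|u\|_{4,\delta}+|\lambda|=1$ whose images tend to zero. A subsequence converges, in $C^4_{\rm loc}$ around each hole, to fields $u_i=O(r^{-\delta})$ on the single-hole backgrounds. They satisfy $Pu_i=\lambda^a_i\hat\Psi_a$ and are orthogonal to the $\hat\Psi_a$. Pairing the equation with $\Psi_b$ and integrating by parts gives $\lambda_i=0$. By Lemma \ref{lem:ker}, $u_i$ is then a combination of the $\Psi_a$, and orthogonality gives $u_i=0$. Now (\ref{eq:apriori}) shows that $\|u\|_{4,\delta}\to0$, which is a contradiction. The same argument, without $\lambda$, applies to $S_0$. Both operators have index zero by (F3), so they are also surjective.\epf

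We look for $\Phi=\Phi_0+u$ such that
\be\label{eq:main}
\cE(\Phi)+\cD_\Phi\zeta=\lambda\hat\Psi\ ,\qquad \zeta\equiv\cD_0^*u\ ,\qquad \pi(u)=0\ .
\ee
The left side of the first equation is $\cE(\Phi_0)+P_0u+\mathcal N(u)$. Each term of $\mathcal N$ is at least quadratic in $u$ and carries two derivatives, if we count a background field strength or connection as one derivative. It therefore decays like $w^{-2-2\delta}$, and for small arguments
\be
\|\mathcal N(u)-\mathcal N(\tilde u)\|_{2,\delta+2}\le C\big(\|u\|_{4,\delta}+\|\tilde u\|_{4,\delta}\big)\|u-\tilde u\|_{4,\delta}\ .
\ee
By (\ref{eq:err}), Lemma \ref{lem:inv} and the contraction principle, there is a constant $C_1$ such that, for large $L$, Eq.~(\ref{eq:main}) has exactly one solution with
\be\label{eq:small}
\|u\|_{4,\delta}+|\lambda|\le C_1/L\ .
\ee
Uniqueness has two consequences. First, $u$ is $\cG$-invariant and $\lambda$ is $\cG$-equivariant. Second, at fixed $L$ the solution depends continuously on the data in $C^4_{\rm loc}$, since by the Arzel\`a-Ascoli theorem every limit point solves the limiting problem and obeys (\ref{eq:small}).

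It remains to make $\lambda$ vanish. The next lemma shows that this is enough.

\begin{lemma}\label{lem:res}
The solution of (\ref{eq:main}) satisfies $\|\zeta\|_{2,\delta}\le C|\lambda|$ and
\be\label{eq:res}
|\cE(\Phi)|\le C|\lambda|\,w^{-1-\delta}\,(1+w/L)^{-1}\ .
\ee
\end{lemma}
\pf By (\ref{eq:bianchi}), $S_\Phi\zeta=\cD^*_\Phi(\lambda\hat\Psi)$. By (\ref{eq:small}), $S_\Phi-S_0$ has norm $O(L^{-1})$, so Lemma \ref{lem:inv} gives the bound on $\zeta$. This proves (\ref{eq:res}) where $w$ is at most of order $L$.

For the far region, let $\tilde\zeta=\vartheta(|x|/cL)\,\zeta$, with $c=1+2\max|\bp_i|$. Since $\zeta=\cD_0^*u$, the field $\tilde\zeta$ belongs to $C^2_{\delta+1}$. The divergence theorem then gives $\int\bar S\tilde\zeta\,d^3x=0$, so that
\be
\tilde\zeta(x)=\int\big[\mathsf G(x-x')-\mathsf G(x)\big]\,\bar S\tilde\zeta(x')\,d^3x'\ .
\ee
Splitting the integral at $|x'|=|x|/2$ and using (F1), we get $\|\tilde\zeta\|_{2,\delta+1}\le C\|\bar S\tilde\zeta\|_{0,\delta+3}$. On the support of $\tilde\zeta$ the operator $S_\Phi-\bar S$ has norm $O(L^{-1})$, so we may replace $\bar S$ by $S_\Phi$. But $S_\Phi\tilde\zeta$ is a commutator with the cutoff. It is supported where $w\sim L$, and it has size $|\lambda|L^{-2-\delta}$. Thus $\|\tilde\zeta\|_{2,\delta+1}\le CL|\lambda|$, which completes the proof of (\ref{eq:res}).\epf

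\subsection{Balance of forces}\label{sec:bal}

Let $\Xi=\mathbf e+\boldsymbol\omega\times x/L$ be a Euclidean Killing field, with $|\mathbf e|,|\boldsymbol\omega|\le1$. For a closed surface $\cS$ in the Cartesian region, define
\be
\cI(\Xi,\cS)=2\oint_{\cS}E_{\mu\nu}(\Phi)\,\Xi^\mu n^\nu\,V\,dA\ .
\ee
Let $\cS_i$ be the sphere about $x_i$ of radius $c'L$, where $c'$ is a fixed constant smaller than half of every distance $|\bp_j-\bp_k|$. Define the vector $\mathbf I_i$ by $\mathbf e\cdot\mathbf I_i=\cI(\mathbf e,\cS_i)$. We evaluate these fluxes in two ways. The first is the surface integral method of Einstein, Infeld and Hoffmann \cite{EIH}.

\begin{lemma}\label{lem:EIH}
The flux $\cI(\Xi,\cS)$ through the sphere $|x|=R$ tends to zero as $R\to\infty$. Moreover,
\be\label{eq:EIH}
\mathbf I_i=\frac{16\pi}{L^2}\big[\mathbf f_i+O(L^{-\delta})\big]\ .
\ee
\end{lemma}
\pf Let $G^{(1)}[h]$ be the Einstein tensor linearized at $\bar q$. For any static $h$, the Euclidean flux of $G^{(1)}_{jk}[h]\,\Xi^j$ through a sphere vanishes. Indeed, we may alter $h$ inside the sphere to make it smooth there, and this vector field is identically divergence free. At infinity the remaining terms of $E$ are $O(|x|^{-2-2\delta})$, so the flux is $O(R^{1-2\delta})$.

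Now put $U=\sum M_j/|x-x_j|$ and $W=\sum Q_j/|x-x_j|$, and let $\hat q=e^{-2U}d\tau^2+e^{2U}dx^2$. Since $U$ is harmonic,
\be
G_{jk}(\hat q)=-2\,t_{jk}[U]\ ,\qquad t_{jk}[U]\equiv\partial_jU\,\partial_kU-\tfrac12\delta_{jk}|\nabla U|^2\ .
\ee
Near $\cS_i$, Eqs.~(\ref{eq:asym}) and (\ref{eq:small}) give $q=\hat q+O(L^{-1-\delta})$, and the magnetic field is $-\nabla W+O(L^{-2-\delta})$. Therefore
\be
E_{jk}=G^{(1)}_{jk}[q-\hat q]-2\,t_{jk}[U]+2\,t_{jk}[W]+O(L^{-4-\delta})\ .
\ee
The first term has no Euclidean flux. Replacing the normal and the measure by their Euclidean values costs $O(L^{-2-\delta})$. The flux of $t[U]$ through $\cS_i$ is $-4\pi M_i\sum_{j\ne i}M_j(x_j-x_i)/|x_j-x_i|^3$, and similarly for $W$. This gives (\ref{eq:EIH}).\epf

The second evaluation relates the fluxes to the multipliers.

\begin{lemma}\label{lem:mult}
As $L\to\infty$,
\be\label{eq:mult}
\mathbf I_i=\lambda_i+o(|\lambda|)\ ,\qquad \sum_i\lambda_i=o(|\lambda|)\ ,\qquad \sum_i\bp_i\times\lambda_i=o(|\lambda|)\ .
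\ee
\end{lemma}
\pf If $\lambda=0$ then $\cE=0$, and there is nothing to prove. Otherwise it suffices to argue along a subsequence of any sequence with $L\to\infty$. We may then assume that $\lambda/|\lambda|\to\hat\lambda$. By Lemma \ref{lem:res} we may also assume that $\zeta/|\lambda|$ converges, in $C^2_{\rm loc}$ around the $i$-th hole, to a field $\zeta_\infty=O(r^{-\delta})$. There $\cE/|\lambda|$ converges to
\be
\cE_\infty=\hat\lambda_i^a\hat\Psi_a-\cD\zeta_\infty=O(r^{-1-\delta})\ ,\qquad \cD^*\cE_\infty=0\ .
\ee
Because $\cD^*\Psi_b=0$ and $\delta>1/2$, we have $\int\langle\cE_\infty,\Psi_b\rangle d\mu=\hat\lambda_i^b$. The part of this integral outside radius $R$ is $O(R^{1-2\delta})$. The part inside is a flux, by (\ref{eq:green}) with $\Psi_b=\cD Z_b$. In this flux we may replace $Z_b$ by $(\partial_b,0)$, again with an error $O(R^{1-2\delta})$. Hence, on the sphere $\cS_{i,R}$ of fixed radius $R$ about $x_i$,
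\be\label{eq:inner}
\lim_{L\to\infty}\frac{\cI(\Xi,\cS_{i,R})}{|\lambda|}=(\mathbf e+\boldsymbol\omega\times\bp_i)\cdot\hat\lambda_i+O(R^{1-2\delta})\ .
\ee

By (\ref{eq:green}) and (\ref{eq:bianchi}), the flux of $\Xi$ through the boundary of a region equals the integral of $\langle\cE,\cD_\Phi(\Xi,0)\rangle$ over it. As $\Xi$ is a Killing field of $\bar q$, we have $|\cD_\Phi(\Xi,0)|\le Cw^{-1-\delta}(1+w/L)$. By (\ref{eq:res}) the integrand is at most $C|\lambda|w^{-2-2\delta}$. Its integral over any part of $\{w\ge R\}$ is therefore $O(R^{1-2\delta})|\lambda|$, uniformly in $L$.

Apply this to the shell between $\cS_{i,R}$ and $\cS_i$, use (\ref{eq:inner}), and let $R\to\infty$. This proves the first statement in (\ref{eq:mult}). Next apply it to the whole region $\{w\ge R\}$, whose flux at infinity vanishes by Lemma \ref{lem:EIH}. We obtain $\sum_i(\mathbf e+\boldsymbol\omega\times\bp_i)\cdot\hat\lambda_i=0$ for all $\mathbf e$ and $\boldsymbol\omega$, which proves the other two.\epf

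\noindent\emph{Proof of Theorem \ref{thm}.} Since $\lambda$ is $\cG$-equivariant, (\ref{eq:mult}) gives $\Pi\lambda=\lambda+o(|\lambda|)$, and so $\Pi\mathbf I=\lambda+o(|\lambda|)$. For large $L$, the equation $\Pi\mathbf I=0$ therefore implies $\lambda=0$.

By non-degeneracy and the inverse function theorem, there is a smooth family of symmetric data, labeled by small $\mathbf v\in\cV$, on which $\Pi\mathbf f=\mathbf v$. The map
\be
\mathbf v\mapsto\mathbf v-\frac{L^2}{16\pi}\,\Pi\mathbf I(\mathbf v)
\ee
is continuous, and by (\ref{eq:EIH}) its values have norm at most $CL^{-\delta}$. By Brouwer's theorem it has a fixed point in the ball of that radius. There $\Pi\mathbf I=0$. Hence $\lambda=0$, and $\cE(\Phi)=0$ by Lemma \ref{lem:res}.

Equation (\ref{eq:main}) is elliptic for small $u$, so $\Phi$ is smooth, also in the horizon charts. By (\ref{eq:small}), $q$ is positive definite and $q-\bar q=O(w^{-\delta})$. A metric that is smooth in the $i$-th horizon chart has no conical singularity when $\tau$ has period $2\pi/\kappa_i$, so its surface gravity is $\kappa_i$. The flux of $F_0+da$ through that horizon is $4\pi Q_i$.

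Finally, let $(y_1,y_2)$ be Cartesian coordinates on the $\mathbb R^2$ factor of a horizon chart. A smooth static tensor is built from $dy_1^2+dy_2^2$, $d(y_1^2+y_2^2)$ and tensors on $S^2$, with coefficients that are smooth in $y_1^2+y_2^2$. Replacing $y_2^2$ by $-y_2^2$ and $dy_2^2$ by $-dy_2^2$ shows that the Lorentzian fields extend smoothly to a bifurcate Killing horizon.\epf

\subsection{Features of the solutions}

In the Einstein frame the BI solutions have energy density $\rho=\cL/4\pi$ and principal pressures $(-\rho,\rho/s,\rho/s)$. They satisfy the dominant and strong energy conditions, so no negative energy is involved in the balance. In the EiBI frame the matter is an ordinary Maxwell field. It obeys $|\epsilon|B_g^2<1$ on and outside the horizons, where the curvature of $g$ is bounded.

The total mass follows from the equation $\Delta_\gamma V=V(4X\cL_X-2\cL)$. If $\mathcal A_i$ are the horizon areas, the Komar mass is given by
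\be
4\pi M_{\rm tot}=\sum_i\kappa_i\mathcal A_i+\int(4X\cL_X-2\cL)\,d\mu\ .
\ee
The integrand is $O(w^{-2-2\delta})$ uniformly in $L$, so $M_{\rm tot}\to\sum M_i$ as $L\to\infty$. In cases (a), (b) and (c), $M_{\rm tot}$ thus tends to the total charge. By Lemma \ref{lem:MQ} and $\partial M/\partial r_h>0$, for large $L$ there is also a spherical non-extremal black hole with exactly the same mass and charge. Mass and charge therefore do not determine a static black hole spacetime in these theories, even when all horizons are non-degenerate.

The sign of $\epsilon$ matters. For $\epsilon>0$ the Einstein-frame Lagrangian is (\ref{eq:BI}) with $\beta^2<0$, so $\cL>X$ and (\ref{eq:Mk}) gives $M>|Q|$. Then
\be
\sum_i\bp_i\cdot\mathbf f_i=-\sum_{i<j}\frac{M_iM_j-Q_iQ_j}{|\bp_i-\bp_j|}<0\ ,
\ee
and there is no Newtonian equilibrium to start from. The same is true of non-extremal holes in Einstein-Maxwell theory, in agreement with \cite{Uniq}.

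\section{Conclusions}\label{sec:V}

We have shown that EiBI gravity with $\epsilon<0$, coupled to Maxwell electrodynamics, has regular multicenter solutions with any number of centers. This settles the existence question posed in \cite{OOR}. The earlier solutions \cite{OOR,BH} derive from the MP metric and inherit its degenerate horizons. Ours have no counterpart in Einstein-Maxwell theory. They exist because the nonlinearity separates the no-force condition $M=Q$ from extremality, and for the same reason they also occur in Einstein-BI theory and, at large charge, whenever $\cL_{XX}(0)<0$.

The result has several limitations. The centers must be far apart, and we have not estimated how far. Apart from collinear configurations, the positions of four or more centers are restricted by the non-degeneracy condition, so we do not recover the full freedom of the MP family. The single charge $Q_*$, at which the heat capacity diverges, is excluded. We have not addressed dynamical stability, nor have we ruled out multicenter solutions for $\epsilon>0$.

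Finally, the theorem describes the exterior region and the horizons. Whether the wormhole throats of the isolated holes survive inside the horizons, and whether horizonless wormholes can take part in an equilibrium, remain open. Both questions require extending the linear analysis of Sec.~\ref{sec:pert} to the throat, where the Einstein-frame metric is singular.

\end{document}
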